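\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ZF{\mathsf{ZF}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\GB{\mathsf{GB}}
\newcommand\GBC{\mathsf{GBC}}
\newcommand\KM{\mathsf{KM}}
\newcommand\ETR{\mathsf{ETR}}
\newcommand\CWO{\mathsf{CWO}}
\newcommand\PCA{\Pi^1_1\text{-}\mathsf{CA}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\Hyp{\operatorname{Hyp}}
\newcommand\Xcal{\mathcal{X}}
\newcommand\Ycal{\mathcal{Y}}
\renewcommand\phi{\varphi}

\title{Minimum transitive models and Rosser's trick}
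\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E70; Secondary 03C62}
\keywords{Kelley--Morse, minimum model, class well-order, Rosser sentence, elementary transfinite recursion}

\begin{document}

\begin{abstract}
I give a short proof of Williams's theorem that no computably axiomatizable extension of $\GB + \PCA$, such as Kelley--Morse set theory, has a minimum transitive model, even among the models containing a given real. The earlier proofs rest on the theory of admissible sets. This one uses a Rosser sentence which compares two definable class well-orders. Since comparability of class well-orders is all it needs beyond $\GB$, it also shows that $\GB + \ETR$ has no minimum transitive model, answering a question of Williams.
\end{abstract}

\maketitle

\section{Introduction}

Shepherdson \cite{She53} and Cohen \cite{Coh63} showed that among the transitive models of $\ZF$, if there are any, one is contained in all the others. G\"odel--Bernays set theory $\GB$ behaves in the same way.

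\begin{theorem*}[Shepherdson \cite{She53}; see also {\cite[section 4]{Wil19}}]
Suppose $\ZF$ has a transitive model. Then $\GB$ has a minimum transitive model, and Global Choice holds in it.
\end{theorem*}

Williams discovered that this fails for Kelley--Morse set theory $\KM$, and already for $\Pi^1_1$-Comprehension. The purpose of this article is to give an elementary proof of that result, in its general form from \cite[section 6]{Wil19}.

\begin{maintheorem}[Williams] \label{main:km}
Let $T$ be an extension of $\GB + \PCA$ which is an element of each of its transitive models, and let $r$ be a real. Then there is no minimum among the transitive models of $T$ containing $r$. In particular, neither $\KM$ nor any other computably axiomatizable extension of $\GB + \PCA$ has a minimum transitive model.
\end{maintheorem}

Here is the idea. For each sentence $\theta$ there is a definable linear order $\Gamma_\theta$ whose descending sequences produce transitive models of $T + \theta$. A model of least height contains no such sequence, so it takes every $\Gamma_\theta$ to be a well-order and compares them. Let $\rho$ say that $\Gamma_\rho$ embeds into $\Gamma_{\neg\rho}$. Whichever way the model decides $\rho$, it has an embedding of the order for its own decision into the order for the opposite decision. The first order is really ill-founded, and hence so is the second. This gives a model which makes the opposite decision, and that model cannot contain the embedding.

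Impredicative comprehension enters only to compare two well-orders. Elementary Transfinite Recursion $\ETR$ can do that too, so the same proof settles the main question left open in \cite{Wil19}.

\begin{maintheorem} \label{main:etr}
Main theorem \ref{main:km} remains true with $\ETR$ in place of $\PCA$. In particular, $\GB + \ETR$ has no minimum transitive model.
\end{maintheorem}

Section \ref{sec:prelim} fixes terminology and recalls the textbook facts I need, and section \ref{sec:history} discusses earlier work. Section \ref{sec:gb} constructs the orders $\Gamma_\theta$, for which $\GB$ is enough. Section \ref{sec:km} proves the main theorems.

\section{Preliminaries} \label{sec:prelim}

The background theory is $\ZFC$. Second-order set theories are formulated in two-sorted first-order logic, with a sort for sets and a sort for classes. A formula is \emph{first-order} if it has no class quantifiers. I identify a sentence with its G\"odel number and a theory with its set of axioms, so theories, like reals, are subsets of $\omega$.

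The theory $\GB$ consists of $\ZF$ for sets, Extensionality for classes, Class Replacement, and Comprehension for first-order formulae with set and class parameters. It proves Separation and Replacement for these formulae. Adding Global Choice gives $\GBC$. The schema $\PCA$ extends Comprehension to $\Pi^1_1$-formulae, equivalently to $\Sigma^1_1$-formulae, and $\KM$ extends it to all formulae. The schema $\ETR$ says that every first-order recursion along a well-founded class relation has a solution. No form of choice is assumed to hold in the models below.

A \emph{transitive model} is a pair $(M,\Xcal)$, where $M$ is a transitive set and $\Xcal \subseteq \mathcal P(M)$, with the true membership relation. Its \emph{height} is $\Ord \cap M$. A member $(M,\Xcal)$ of a collection of transitive models is its \emph{minimum} if $M \subseteq N$ and $\Xcal \subseteq \Ycal$ for every member $(N,\Ycal)$.

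I will use the following three standard facts.

\begin{itemize}
\item \emph{Henkin's construction.} Add set constants $c_0, c_1, \ldots$ and class constants $C_0, C_1, \ldots$ to a finite two-sorted language. There is a computable set $H$ of witnessing axioms such that every structure for the original language expands to a model of $H$, and every complete consistent extension of $H$ has a model in which each object is named by a new constant.

\item \emph{The Kleene--Brouwer order} \cite[proposition 2.12]{Kec95}. Let $S$ be a tree of finite sequences from a well-ordered set. Put $s < t$ if $s$ properly extends $t$, or if $s$ has the smaller entry at the first place where their entries differ. This is a linear order on $S$, and it is ill-founded if and only if $S$ has an infinite branch.

\item \emph{The diagonal lemma.} For every formula $\chi(v)$, possibly mentioning an additional set constant, there is a sentence $\rho$ such that $\GB$ proves $\rho \Leftrightarrow \chi(\ulcorner \rho \urcorner)$.
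\end{itemize}

\subsection{Comparing class well-orders}

An \emph{embedding} of linear orders is a strictly increasing map. Call it \emph{bounded} if its range has a strict upper bound. The next two facts are proved for classes just as they are for sets.

\begin{observation} \label{obs:bounded}
$\GB$ proves that no class well-order has a bounded embedding into itself.
\end{observation}

\begin{proof}
If $F$ were one, then $F(a) < a$ for any strict upper bound $a$ of its range. Take the least $a$ with $F(a) < a$. Then $F(F(a)) < F(a)$, contrary to the choice of $a$.
\end{proof}

\begin{definition}
\emph{Comparability of class well-orders}, or $\CWO$, asserts of any class well-orders $\Gamma$ and $\Delta$ that either $\Gamma$ is isomorphic to an initial segment of $\Delta$, or $\Delta$ is isomorphic to a proper initial segment of $\Gamma$.
\end{definition}

So under $\CWO$, if $\Gamma$ does not embed into $\Delta$ then $\Delta$ has a bounded embedding into $\Gamma$.

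\begin{proposition}[Folklore; see {\cite[section 3]{HW18}}] \label{prop:cwo}
Over $\GB$, each of $\PCA$ and $\ETR$ implies $\CWO$.
\end{proposition}

\begin{proof}
An isomorphism $F$ from an initial segment of $\Gamma$ onto an initial segment of $\Delta$ must satisfy
\[
F(a) = \min\bigl(\Delta \setminus \{ F(b) : b <_\Gamma a \}\bigr).
\]
Two such maps can have no least point of disagreement, so they agree on their common domain. Their union is $\Sigma^1_1$-definable, so under $\PCA$ it is a class, and it is the largest such map. It exhausts $\Gamma$ or $\Delta$, since otherwise we could extend it by matching the least points omitted on each side.

Under $\ETR$, obtain $F$ by solving the displayed recursion along $\Gamma$, leaving $F(a)$ undefined once $\Delta$ is exhausted.
\end{proof}

\section{Historical background} \label{sec:history}

I know of two earlier proofs of main theorem \ref{main:km}. Williams's original proof \cite[chapter 4]{Wil18} uses Barwise's admissible cover. The proof in \cite{Wil19} is due to Enayat. It first shows that the classes of a minimum model $(M,\Xcal)$ would be exactly the subsets of $M$ in $\Hyp(M)$, the least admissible set with $M$ as an element. This takes Barwise's infinitary form of the Gandy--Kreisel--Tait theorem, together with the $\Delta^1_1$-definability of those subsets \cite[chapter IV]{Bar75}. It then unrolls $(M,\Xcal)$ into a model of first-order set theory, and reaches a contradiction from the theorem that $\GB + \PCA$ proves there is a code for $\Hyp(V)$. None of these results is used here. Enayat's argument does give further information in a different direction, namely that for $T$ as in main theorem \ref{main:km} no countable transitive $M$ has a least expansion to a model of $T$. I do not reprove that.

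The ingredients of the present proof are classical. The tree in section \ref{sec:gb} is the tree from Shoenfield's absoluteness theorem \cite{Sho61}, specialized to the search for a well-founded model. Freund \cite{Fre20} uses similar class-sized search trees to relate reflection to induction along well-founded classes. That a model of least height is mistaken about well-foundedness was shown for $\KM$ by Marek and Mostowski \cite[theorem 3.2]{MM75}, and for fragments of $\KM$ by Williams \cite[chapter 2]{Wil18}. Closely related is Gostanian's work \cite{Gos79} connecting $\Sigma^1_1$-reflection with the linear orders definable over $L_\alpha$.

The sentence $\rho$ is modeled on Rosser's \cite{Ros36}, with a comparison of Kleene--Brouwer orders replacing the comparison of proofs. Such comparisons are familiar from the theory of $\Pi^1_1$ sets and from second-order arithmetic; see \cite[chapters V and VIII]{Sim09}. Self-referential sentences about models of $\ZF$ appear in work of Krivine and McAloon \cite{KM73,McA75}. What is new here, as far as I know, is the use of these ideas to rule out minimum models of class theories, and with it main theorem \ref{main:etr} and corollary \ref{cor:gb}.

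\section{\texorpdfstring{$\GB$}{GB} and the search for a model} \label{sec:gb}

Fix a theory $T$ extending $\GB$ and a real $r$, and let $z \subseteq \omega$ be their join. Add a set constant $\dot z$ to the language. Let $T_z$ consist of $T$, the sentence $\dot z \subseteq \omega$, and, for each $n \in \omega$, whichever of $n \in \dot z$ and $n \notin \dot z$ is true of $z$. In a transitive model of $T_z$ the constant must denote $z$. So these models are just the transitive models of $T$ which contain $T$ and $r$.

Add the Henkin constants to this language, let $H$ be the witnessing axioms, and fix a computable enumeration $\phi_0, \phi_1, \ldots$ of all sentences of the enlarged language.

\begin{definition}
Let $\theta$ be a sentence in the language of $T_z$. The tree $S_\theta$ consists of the finite sequences $\langle (\xi_i,\psi_i) : i < n \rangle$, where each $\xi_i$ is an ordinal and each $\psi_i$ is either $\phi_i$ or $\neg\phi_i$, such that:
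\begin{enumerate}
\item $T_z + H + \theta + \{\psi_i : i < n\}$ is consistent; and
\item for all $i,j < n$, if the sentence $c_i \in c_j$ is among $\psi_0, \ldots, \psi_{n-1}$ then $\xi_i < \xi_j$.
\end{enumerate}
Order the entries lexicographically, as elements of $\Ord \times \omega$, and let $\Gamma_\theta$ be $S_\theta$ under the Kleene--Brouwer order. For an ordinal $\alpha$, write $S_\theta(\alpha)$ and $\Gamma_\theta(\alpha)$ for the restrictions to those sequences in which every $\xi_i$ is below $\alpha$.
\end{definition}

A single first-order formula defines $\Gamma_\theta$ from $\theta$ and $z$. Condition (1) is arithmetical in $z$, and the rest of the definition only inspects finite sequences, so this formula is absolute for transitive models. Thus \emph{every transitive model of $T_z$ of height $\alpha$ interprets $\Gamma_\theta$ as the same order, namely $\Gamma_\theta(\alpha)$.}

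\begin{lemma} \label{lem:search}
The order $\Gamma_\theta(\alpha)$ is ill-founded if and only if $T_z + \theta$ has a transitive model of height at most $\alpha$.
\end{lemma}

\begin{proof}
$(\Leftarrow)$ Expand the given model to a model of $H$. Let $\psi_i$ be whichever of $\phi_i$ and $\neg\phi_i$ it satisfies, and let $\xi_i$ be the rank of the set named by $c_i$. This is an infinite branch through $S_\theta(\alpha)$.

$(\Rightarrow)$ Take an infinite branch $\langle (\xi_i,\psi_i) : i < \omega \rangle$ through $S_\theta(\alpha)$. The theory $T_z + H + \theta + \{\psi_i : i < \omega\}$ is complete, and is consistent by (1), so it has a model in which each set is named by some $c_i$. Assign to each set the ordinal $\xi_i$, where $c_i$ is its first name. By (2), this assignment is strictly increasing along the membership relation. Hence that relation is well-founded, with all ranks below $\alpha$. Take the Mostowski collapse of the sets and, by Extensionality, identify each class with the collection of its members.
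\end{proof}

\begin{lemma} \label{lem:least}
Let $\alpha$ be the least height of a transitive model of $T_z$. Then every transitive model of $T_z$ of height $\alpha$ thinks that every $\Gamma_\theta$ is a well-order.
\end{lemma}

\begin{proof}
Suppose such a model has a nonempty class $A \subseteq \Gamma_\theta$ with no least element, and work inside it. The finite sequences from $\Ord \times \omega$ have a definable well-order: compare largest entries, then lengths, and then compare lexicographically. By always taking the first suitable element in this well-order, define a $\Gamma_\theta$-descending $\omega$-sequence in $A$. By Replacement this sequence is a set, so the ordinals occurring in it lie below some $\beta < \alpha$.

Hence $\Gamma_\theta(\beta)$ really is ill-founded. By lemma \ref{lem:search}, $T_z$ has a transitive model of height at most $\beta$, contrary to the choice of $\alpha$.
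\end{proof}

\section{\texorpdfstring{$\KM$, $\ETR$}{KM, ETR}, and comparability} \label{sec:km}

\begin{theorem} \label{thm:rosser}
Let $T$ extend $\GB + \CWO$ and let $r$ be a real. Suppose $(M,\Xcal)$ has least height among the transitive models of $T$ containing $T$ and $r$. Then there is another such model $(N,\Ycal)$, of the same height, with $\Xcal \not\subseteq \Ycal$.
\end{theorem}

\begin{proof}
Keep the notation of section \ref{sec:gb}, and let $\alpha$ be the height of $(M,\Xcal)$. By the diagonal lemma there is a sentence $\rho$ in the language of $T_z$ such that $\GB$ proves
\[
\rho \quad \Leftrightarrow \quad \text{some class is an embedding of $\Gamma_\rho$ into $\Gamma_{\neg\rho}$.}
\]
All transitive models of $T_z$ of height $\alpha$ interpret these orders as $\Gamma_\rho(\alpha)$ and $\Gamma_{\neg\rho}(\alpha)$. They are therefore correct about which of their classes are embeddings, or bounded embeddings, between the two.

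Suppose first that $(M,\Xcal) \models \rho$. Then some $F \in \Xcal$ embeds $\Gamma_\rho(\alpha)$ into $\Gamma_{\neg\rho}(\alpha)$. Lemma \ref{lem:search}, applied to $(M,\Xcal)$ itself, shows that $\Gamma_\rho(\alpha)$ is ill-founded. Applying $F$ to a descending sequence, we see that $\Gamma_{\neg\rho}(\alpha)$ is ill-founded too. So the same lemma gives a transitive $(N,\Ycal) \models T_z + \neg\rho$ of height at most $\alpha$, and hence exactly $\alpha$. Then $F \notin \Ycal$, as otherwise $F$ would witness $\rho$ there.

Suppose instead that $(M,\Xcal) \models \neg\rho$. By lemma \ref{lem:least} and $\CWO$, some $F \in \Xcal$ is a bounded embedding of $\Gamma_{\neg\rho}(\alpha)$ into $\Gamma_\rho(\alpha)$. This time $(M,\Xcal)$ shows that $\Gamma_{\neg\rho}(\alpha)$ is ill-founded. Hence so is $\Gamma_\rho(\alpha)$, and we get a transitive $(N,\Ycal) \models T_z + \rho$ of height $\alpha$. Let $G \in \Ycal$ witness $\rho$. If $F$ were in $\Ycal$, then $(N,\Ycal)$ would have the bounded embedding $F \circ G$ of $\Gamma_\rho$ into itself. But by lemma \ref{lem:least} it thinks $\Gamma_\rho$ is a well-order, so this contradicts observation \ref{obs:bounded}. Again $F \notin \Ycal$.
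\end{proof}

\begin{proof}[Proof of main theorems \ref{main:km} and \ref{main:etr}]
By proposition \ref{prop:cwo}, $T$ proves $\CWO$. By hypothesis, every transitive model of $T$ contains $T$. A minimum among those containing $r$ would have least height among them, and its classes would belong to all of them. Theorem \ref{thm:rosser} rules this out. For the final assertions take $r = \emptyset$, and note that a computable set of axioms belongs to every transitive model of $\ZF$.
\end{proof}

Williams also conjectured that $\GB$ does not prove $\CWO$ \cite[section 2]{Wil19}. Setting theorem \ref{thm:rosser} beside Shepherdson's theorem confirms this, given a transitive model of $\ZF$.

\begin{corollary} \label{cor:gb}
If $\ZF$ has a transitive model, then $\CWO$ fails in the minimum transitive model of $\GB$, and so is not provable in $\GBC$.
\end{corollary}

\begin{proof}
If that model satisfied $\CWO$ it would be the minimum transitive model of $\GB + \CWO$, contradicting theorem \ref{thm:rosser}.
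\end{proof}

\end{document}
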